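\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\slr}{\ensuremath{\mathsf{SLR}}}
\newcommand{\mso}{\ensuremath{\mathsf{MSO}}}
\newcommand{\sol}{\ensuremath{\mathsf{SO}}}
\newcommand{\eso}{\ensuremath{\mathsf{ESO}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gsem}[1]{\llbracket #1\rrbracket^{\D,k}}
\newcommand{\st}[1]{\langle #1\rangle}

\title{A Short Proof of the Expressiveness Results\\ for the Separation Logic of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

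\begin{document}
\maketitle

\begin{abstract}
Iosif and Zuleger proved that the Separation Logic of Relations (\slr) can define the guarded models of treewidth at most $k$ of any sentence of weak Monadic Second Order Logic (\mso). They also proved that the converse fails, that the two logics are incomparable in general, and that \slr\ translates into weak Second Order Logic. We give a short, self-contained proof of these results. For the main inclusion, we view a structure of treewidth at most $k$ as an \slr\ formula with $k+1$ variables. The formul\ae\ that describe models of a given \mso\ sentence form a regular set of terms, and a grammar for this set is already the required set of inductive definitions. Our second order translation is existential, which answers a question of Iosif and Zuleger.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of relational structures can be specified by a property that its members share, or by rules that generate them. Monadic Second Order Logic (\mso) is the usual language for specifications of the first kind~\cite{CE12}. Separation Logic~\cite{Reynolds} with inductive predicates gives specifications of the second kind. Its variant for arbitrary relational signatures is the \emph{Separation Logic of Relations} (\slr)~\cite{KR04,IZ23}. An atom of \slr\ describes a single tuple, and the separating conjunction $*$ splits the tuples of a structure into two disjoint sets.

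The two sides of $*$ may share elements, so a rule has no direct way to ask for a new element. Iosif and Zuleger~\cite{IZ23} provide one by means of a unary relation symbol $\D$. A structure is \emph{guarded} if every element of every tuple belongs to $\D$, and $\D(x)*\D(y)$ forces $x\neq y$. They compare \slr\ with \mso\ and with Second Order Logic (\sol), where second order variables range over finite relations, and obtain the following.

\begin{theorem}[Iosif and Zuleger]\label{thm:main}\leavevmode
\begin{enumerate}
\item From an \mso\ sentence $\phi$ and an integer $k\geq0$, one can compute a set of inductive definitions and an \slr\ sentence whose models are exactly the guarded models of $\phi$ of treewidth at most $k$.
\item Some \slr-definable set of guarded structures of treewidth at most $0$ is not \mso-definable, even relative to such structures. Some \mso-definable set is not \slr-definable.
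\item Every \slr-definable set is \sol-definable.
\end{enumerate}
\end{theorem}

\paragraph{Our contributions}
We give a simpler proof of Theorem~\ref{thm:main}. The central part is~(1), and its proof, in \S\ref{sec:main}, relies on no external result. Table~\ref{tab} compares it with the original proof. Three observations account for the difference.
\begin{enumerate}
\item The predicate-free \slr\ formul\ae\ with $k+1$ variables can themselves serve as the terms that denote structures of treewidth at most $k$. So there is no separate algebra of structures for \slr\ to simulate.
\item The guard need not appear in the rules. It can be required by the \mso\ sentence, and is then used only once, on a completely unfolded formula.
\item There is no need to compute the \mso\ type of a composite structure from the types of its parts. It is enough to know when one part can replace another, because replaceability is a congruence for trivial reasons.
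\end{enumerate}
The proof covers constants, which the rules in~\cite{IZ23} do not mention, and it needs no special cases for small structures. We also give short proofs of~(2) and~(3). The proof of~(3) produces an existential formula, a possibility left open in~\cite[\S5]{IZ23}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l||p{6.4cm}|p{4.9cm}|}
\hline
& Iosif and Zuleger~\cite{IZ23} & This paper\\
\hline\hline
\mso & Courcelle's computable operations on types, for glueing and for forgetting (cited) & one replacement lemma (Lemma~\ref{lem:replace}, proved)\\
\hline
Treewidth & a normal form for tree decompositions, then two inductions on a generic set of rules & naming the elements of any tree decomposition (Lemma~\ref{lem:tw})\\
\hline
Guard & encoding of stores by constants, simulation of glueing by $*$, invariants in each induction & one injectivity check (Lemma~\ref{lem:guard})\\
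\hline
Correctness & two more inductions on the rules annotated with types & each formula is congruent to its state (Proposition~\ref{prop:main})\\
\hline
\end{tabular}
\caption{The steps in the two proofs of Theorem~\ref{thm:main}(1).}\label{tab}
\end{table}

The routine proofs for Sections~\ref{sec:logics} and~\ref{sec:sep} are in Appendices~\ref{app:logics} and~\ref{app:sep}.

\paragraph{Related work}
The closest work is~\cite{IZ23}, with its earlier version~\cite{IZ22}. We take from it the use of $\D$, the overall shape of the rules, the two separating examples, and the ideas of making existential variables distinct (\S\ref{sec:sep}) and of guessing an unfolding tree (\S\ref{sec:so}). Part~(1) is the \slr\ counterpart of Courcelle's theorem that the models of bounded treewidth of an \mso\ sentence form an equational set~\cite{Cou90,Cou92,CE12}. His proof belongs to the Feferman--Vaught tradition surveyed in~\cite{Mak04}.

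Our ingredients are classical. What we add is the way they are combined for \slr. The correspondence between treewidth and conjunctive queries with $k+1$ variables is due to Kolaitis and Vardi~\cite{KV00} and to Dalmau, Kolaitis and Vardi~\cite{DKV02}. Lemma~\ref{lem:tw} is the syntactic form of it that we need. Abrahamson and Fellows~\cite{AF93} showed, by induction on the formula, that replaceability in all contexts has finite index for \mso\ properties; see also~\cite{DF99,BDFGR15}. Lemma~\ref{lem:replace} is a version of that argument with an explicit invariant in place of their test sets. The invariant is a Hintikka type tailored to one formula. It is close to the subset construction for tree automata~\cite{TW68} and to the reduced games of Kneis, Langer and Rossmanith~\cite{KLR11}. Refining inductive definitions by an automaton that reads their unfoldings appears in the work of Jansen et al.~\cite{JKMNZ17}.

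\section{Definitions}\label{sec:defs}

\paragraph{Signatures and Structures}
A signature $\Sigma$ is a finite set of relation symbols of positive arity and of constants $c_1,\dots,c_M$. We count the unary symbol $\D$ as a member of $\Sigma$. A \emph{structure} $S$ consists of an infinite universe, a value $c^S$ for each constant $c$, and a finite set of \emph{facts} $\R(u_1,\dots,u_n)$, one for each tuple of each relation. Its \emph{support} is the set of elements that occur in a fact or are values of constants. A \emph{copy} of $S$ is a structure obtained from $S$ by renaming the support bijectively, within any infinite universe.

A structure is \emph{guarded} if $\D(u)$ is a fact for every $u$ that occurs in a fact. Definition~1 of~\cite{IZ23} can be read as also requiring each element of $\D$ to occur in another fact. That condition is first order and can be added to $\phi$, so our results hold under both readings.

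\paragraph{Treewidth}
A \emph{tree decomposition} of $S$ is a finite rooted tree whose nodes carry sets of elements, called \emph{bags}. The elements of each fact must lie together in some bag, and the bags containing any given element of the support must form a nonempty connected set. The \emph{treewidth} of $S$ is at most $k$ if $S$ has a decomposition whose bags have at most $k+1$ elements. Elements outside the support can always be deleted from the bags.

\section{Logics}\label{sec:logics}

The formul\ae\ of \slr\ are given by
\[
\theta := \emp \mid \xi=\xi' \mid \xi\neq\xi' \mid \R(\bar\xi) \mid \A(\bar\xi) \mid \theta*\theta \mid \exists x\,.\,\theta ,
\]
where the terms $\xi$ are variables or constants, $\R$ is a relation symbol and $\A$ is a \emph{predicate}. A \emph{set of inductive definitions} (SID) is a finite set of rules $\A(\bar x)\leftarrow\theta$. The \emph{parameters} $\bar x$ are distinct variables that include the free variables of $\theta$.

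Given an SID, satisfaction in a structure under a store (an assignment to finitely many variables) is the least relation with the following properties.
\begin{itemize}
\item $\emp$ holds if there are no facts. An equality or disequality holds if it is true and there are no facts. $\R(\bar\xi)$ holds if its value is the only fact.
\item $\theta*\eta$ holds if the facts can be split into two disjoint sets that satisfy $\theta$ and $\eta$, with the same universe, constants and store.
\item $\exists x\,.\,\theta$ holds if $\theta$ holds for some value of $x$.
\item $\A(\bar\xi)$ holds if the body of some rule for $\A$ holds, with $\bar\xi$ substituted for the parameters.
\end{itemize}
An \emph{unfolding} of a formula is a predicate-free formula obtained by repeatedly replacing predicate atoms by such instances of rule bodies. Let $\theta$ be predicate-free, with its bound variables renamed apart. A \emph{match} of $\theta$ in $S$ is a valuation of all its variables that makes its equalities and disequalities true and maps its occurrences of relation atoms bijectively onto the facts of $S$.

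\begin{lemma}\label{lem:unfold}
A formula holds in $S$ under a store iff one of its unfoldings has a match in $S$ that agrees with the store on the free variables.
\end{lemma}

In \S\ref{sec:sep} and \S\ref{sec:so} we use this lemma in the form of a tree. Write each rule body as a separating conjunction of atoms under a prefix of existential quantifiers, which bind no parameter. A \emph{derivation} of $S$ is a finite ordered tree in which each node $t$ carries a rule $r_t$ and a valuation $h_t$ of the variables of $r_t$, such that:
\begin{itemize}
\item[(D1)] $t$ has one child for each predicate atom of $r_t$, the rule of that child defines the predicate of the atom, and its parameters take the values of the atom's arguments under $h_t$;
\item[(D2)] the equalities and disequalities of $r_t$ are true under $h_t$;
\item[(D3)] the occurrences of relation atoms at all nodes evaluate bijectively onto the facts of $S$.
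\end{itemize}
A derivation records an unfolding together with a match. Thus $\A(\bar z)$ holds in $S$ iff $S$ has a derivation whose root rule defines $\A$ and whose root parameters take the values of $\bar z$. Any formula $\theta$ with free variables $\bar z$ can be turned into such an atom by adding a rule $\A(\bar z)\leftarrow\theta$.

As in~\cite{IZ23}, \sol\ is \emph{weak} second order logic: first order variables range over the infinite universe, and second order variables over finite relations. We write $\Vdash$ for its satisfaction relation. In \mso\ the second order variables are unary. An \eso\ formula is a first order formula preceded by existential second order quantifiers.

\begin{lemma}\label{lem:copy}
Suppose that a bijection between finite sets of elements carries the facts and constants of $S$, and the values of a store $s$, to those of $S'$ and $s'$. Then $S,s$ and $S',s'$ satisfy the same \sol\ formul\ae. In particular, copies satisfy the same sentences.
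\end{lemma}

Over a signature without constants, every \mso\ sentence can be rewritten as a \emph{set formula}. This is a formula built with $\neg$, $\wedge$ and $\exists X$ from the atoms $X\not\subseteq Y$ and $\R(X_1,\dots,X_n)$. The second atom says that some fact $\R(u_1,\dots,u_n)$ has $u_i\in X_i$ for all $i$. To rewrite a sentence, represent elements by singletons: these are the nonempty sets without a nonempty proper subset, and $X$ is nonempty iff $\exists Y\,.\,X\not\subseteq Y$.

For a logic $\mathcal L$, we write $\sem{\mathcal L}$ for the family of sets defined by its sentences. The family $\gsem{\mathcal L}$ consists of the restrictions of these sets to guarded structures of treewidth at most $k$.

\section{$\gsem{\slr}\not\subseteq\sem{\mso}\not\subseteq\sem{\slr}$}\label{sec:sep}

Fix a relation symbol $\R$ other than $\D$. An \emph{$n$-set} is a structure whose facts are $\D(u)$ and $\R(u,\dots,u)$, for $u$ in some set of $n$ elements. It is guarded and has treewidth at most $0$. The $n$-sets with $n$ even are defined by
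\[
\A()\leftarrow\emp,\qquad
\A()\leftarrow\exists x\exists y\,.\,\D(x)*\R(x,\dots,x)*\D(y)*\R(y,\dots,y)*\A().
\]
The first claim of Theorem~\ref{thm:main}(2) therefore follows from the familiar fact that \mso\ cannot count modulo two, which we prove for the weak semantics in Appendix~\ref{app:sep}.

\begin{lemma}\label{lem:parity}
No \mso\ sentence holds in all $n$-sets with $n$ even and in none with $n$ odd.
\end{lemma}

The second claim rests on the following proposition.

\begin{proposition}\label{prop:generic}
For every SID and \slr\ sentence there is an integer $w$ such that, for each model, there is a model with the same number of facts and of treewidth at most $w$.
\end{proposition}

\begin{proof}
Take a derivation of the given model. A \emph{slot} is a constant, or a pair $(t,x)$ where $x$ is a variable of $r_t$. Let $\approx$ be the equivalence on slots generated by the equalities that (D1) and (D2) demand. Give each slot its $\approx$-class as a new value. Let $S'$ be a structure whose constants have these values and whose facts are the new values of the relation atoms.

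Slots that had different values lie in different classes. So disequalities remain true, and distinct facts remain distinct. Hence we have a derivation of $S'$, and the number of facts is unchanged.

Put in the bag of $t$ the classes of the variables of $r_t$ and the classes of all constants. A class without constants is generated by equalities within a node or between a node and its child, so the bags containing it are connected. This is a tree decomposition of $S'$, and the size of its bags is bounded in terms of the rules and the signature.
\end{proof}

Let $\mathsf E$ be a binary symbol. An \emph{$n$-clique} is a structure whose facts are $\mathsf E(u,v)$ for all $u,v$ in some set of $n$ elements. The set of all cliques is first order definable. An $n$-clique has $n^2$ facts and treewidth $n-1$, since in a tree decomposition some bag contains any given clique~\cite[\S12.3]{Diestel}. If \slr\ defined the set of cliques, Proposition~\ref{prop:generic} would give an $n$-clique of treewidth at most $w$ for every $n$, which is impossible. This proves Theorem~\ref{thm:main}(2).

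\section{$\sem{\slr}\subseteq\sem{\sol}$}\label{sec:so}

We guess a derivation, including the values of \emph{all} its variables. Then no equality has to be traced through the tree, and only first order conditions remain to be checked.

\begin{proposition}\label{prop:eso}
From an SID and an \slr\ formula one can compute an equivalent \eso\ formula.
\end{proposition}

\begin{proof}
We may assume that the formula is $\A(\bar z)$. The universe is infinite, so its elements can serve as the nodes of a derivation. For each rule $r$ we quantify a relation $W_r$, where $W_r(t,\bar u)$ means that $t$ is a node with rule $r$ and valuation $\bar u$. We also quantify binary relations $Y_j$, which lead from a node to its $j$-th child, and a binary relation $\prec$. The first order part says that there is a node $\rho$ such that:
\begin{enumerate}
\item each node has only one rule and one valuation, and each $Y_j$ is a partial function from nodes to nodes;
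\item $\prec$ is irreflexive and transitive, and contains every $Y_j$;
\item each node $t\neq\rho$ has exactly one pair $(j,t')$ with $Y_j(t',t)$, and $\rho$ has none;
\item the rule at $\rho$ defines $\A$, its parameters have the values $\bar z$, and (D1)--(D3) hold.
\end{enumerate}
Conditions (D1) and (D2) concern a node and its children. Condition (D3) says that every occurrence of a relation atom yields a fact, that no two yield the same fact, and that every fact is obtained. All of these are first order, with finite conjunctions and disjunctions over the rules and their atoms.

Since the relations are finite, conditions 1--3 make the nodes a tree with root $\rho$, which is a derivation by condition 4. Conversely, a derivation gives such relations, with $\prec$ the proper ancestor relation.
\end{proof}

\section{$\gsem{\mso}\subseteq\sem{\slr}$}\label{sec:main}

We first prove a replacement lemma for \mso. We then express structures of treewidth at most $k$ as formul\ae\ with $k+1$ variables, and use the lemma to generate those that describe models of $\phi$.

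\subsection{A Replacement Lemma}

In this subsection the signature has no constants. Fix a finite set $B$, the \emph{boundary}. A \emph{piece} $P$ is a finite set of elements containing $B$, together with a set of facts over these elements. The union of a structure and a piece is formed by taking the union of their elements and the union of their facts.

For a set formula $\psi$ and a store $s$, define the \emph{profile} $\tau_\psi(P,s)$ as follows. If $\psi$ is an atom, the profile is its truth value in $P$, with each variable $X$ read as $s(X)\cap P$. Otherwise,
\begin{align*}
\tau_{\neg\psi}(P,s)&=\tau_\psi(P,s),\\
\tau_{\psi\wedge\chi}(P,s)&=\bigl(\tau_\psi(P,s),\,\tau_\chi(P,s)\bigr),\\
\tau_{\exists X.\psi}(P,s)&=\bigl\{\bigl(V\cap B,\ \tau_\psi(P,s[X\leftarrow V])\bigr)\ \bigm|\ V\subseteq P\bigr\}.
\end{align*}
Profiles are computable, and for fixed $\psi$ and $B$ they take finitely many values. They depend on $s$ only through the sets $s(X)\cap P$, and do not change when elements outside $B$ are renamed.

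\begin{lemma}\label{lem:replace}
Let $C$ be a structure and let $P,P'$ be pieces that each share exactly the elements of $B$ with $C$. Let $s,s'$ be stores in $C\cup P$ and $C\cup P'$ such that $s(X)\cap C=s'(X)\cap C$ for all $X$. If $\tau_\psi(P,s)=\tau_\psi(P',s')$, then
\[
C\cup P\Vdash^{s}\psi \quad\Longleftrightarrow\quad C\cup P'\Vdash^{s'}\psi .
\]
\end{lemma}

\begin{proof}
By induction on $\psi$. An atom asserts the existence of one element or one fact, so it holds in $C\cup P$ iff it holds in $C$ or in $P$. This settles the atoms. Negation and conjunction are immediate.

Let $V$ be a witness for $\exists X.\psi$ in $C\cup P$. As the profiles are equal, there is $V'\subseteq P'$ with
\[
V'\cap B=V\cap B\qquad\text{and}\qquad \tau_\psi(P',s'[X\leftarrow V'])=\tau_\psi(P,s[X\leftarrow V\cap P]).
\]
The finite set $(V\cap C)\cup V'$ meets $C$ in $V\cap C$ and meets $P'$ in $V'$. By the inductive hypothesis, it is a witness in $C\cup P'$. The converse is symmetric.
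\end{proof}

\subsection{Encoding Structures as Formul\ae}

Fix $\phi$ and $k$. Let $\Gamma$ consist of the relation symbols of $\Sigma$ and of two new unary symbols $\Eq_c,\Ne_c$ for each constant $c$. Within \slr\ formul\ae, $\Eq_c(x)$ and $\Ne_c(x)$ stand for $x=c$ and $x\neq c$.

Take as boundary the set of variables $B=\{x_0,\dots,x_k\}$, listed as $\bar x$. The \emph{basic} formul\ae\ are $\emp$ and the $\Gamma$-atoms over $B$. There are finitely many of them. Let $\F$ be the set of formul\ae\ built from basic ones with $*$ and $\exists x_0,\dots,\exists x_k$. A variable may be quantified many times.

Each $\theta\in\F$ gives a piece $P(\theta)$. Rename the bound variables apart from each other and from $B$. The elements of $P(\theta)$ are $B$ and the bound variables, and its facts are the $\Gamma$-atoms of $\theta$. Adding countably many further elements gives a $\Gamma$-structure $H(\theta)$. We call $\theta$ \emph{repetition-free} if no $\Gamma$-atom occurs twice after the renaming.

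\begin{lemma}\label{lem:tw}
For every $\theta\in\F$, the structure $H(\theta)$ has treewidth at most $k$. Conversely, every $\Gamma$-structure of treewidth at most $k$ is a copy of $H(\theta)$ for some repetition-free $\theta\in\F$.
\end{lemma}

\begin{proof}
The syntax tree of $\theta$ is a tree decomposition of $H(\theta)$, if the bag of a node consists of the $k+1$ elements that $x_0,\dots,x_k$ denote at that node.

Conversely, take a decomposition whose bags have at most $k+1$ elements, all in the support. Call an element \emph{new} at the topmost node whose bag contains it. Going down from the root, give the new elements names from $B$, so that the elements of each bag have distinct names. Assign each fact to one node whose bag contains its elements. For a node $t$ with children $t_1,\dots,t_m$, put
\[
\theta_t=\exists\bar y\,.\,\emp*\alpha_1*\dots*\alpha_l*\theta_{t_1}*\dots*\theta_{t_m},
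\]
where $\bar y$ names the elements new at $t$, and $\alpha_1,\dots,\alpha_l$ are the facts assigned to $t$, written with names.

If $u$ occurs in a fact assigned to $t$, then $u$ lies in every bag from its topmost one down to $t$. No other element of these bags has the same name, so this occurrence is bound by the quantifier introduced for $u$. Hence the formula at the root lists the facts of the structure, each once.
\end{proof}

For a guarded $\Sigma$-structure $S$, let $S^+$ be the $\Gamma$-structure with the same universe and the following facts: those of $S$ and, for each constant $c$, the fact $\Eq_c(c^S)$ and the facts $\Ne_c(u)$ for all $u\neq c^S$ in the support of $S$. The structures $S$ and $S^+$ have the same support and the same tree decompositions.

The structures $S^+$, for $S$ a guarded model of $\phi$, are exactly the models of the \mso\ sentence
\begin{align*}
\psi=\exists z_1\dots\exists z_M\,.\ &\gamma\wedge\phi[c_1/z_1,\dots,c_M/z_M]\ \wedge\ \bigwedge_j\forall y\,.\,\bigl(\Eq_{c_j}(y)\leftrightarrow y=z_j\bigr)\\
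&\wedge\ \bigwedge_j\forall y\,.\,\Bigl(\Ne_{c_j}(y)\leftrightarrow \Bigl(y\neq z_j\wedge\bigl(\D(y)\vee\textstyle\bigvee_l y=z_l\bigr)\Bigr)\Bigr),
\end{align*}
where the first order sentence $\gamma$ says that the elements of all $\Sigma$-facts belong to $\D$. If there are no constants, then $S^+=S$ and $\psi=\gamma\wedge\phi$. From now on we regard $\psi$ as a set formula.

The next lemma shows what the guard is for: it prevents a match from identifying elements.

\begin{lemma}\label{lem:guard}
Let $S$ be guarded, and let $S^+$ be a copy of $H(\theta)$. Then every model of $\exists\bar x\,.\,\theta$ is a copy of $S$. If $\theta$ is repetition-free, then $S$ is a model.
\end{lemma}

\begin{proof}
Identify the support of $S$ with the variables that occur in the atoms of $\theta$. The relation atoms of $\theta$ are then the facts of $S$, and its equalities and disequalities are true in $S$. If $\theta$ is repetition-free, the identity, extended arbitrarily to the other variables, is a match in $S$.

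Now let $h$ be a match in a structure $S'$. It maps the facts of $S$ onto those of $S'$ and, by the atoms $\Eq_c$, it maps $c^S$ to $c^{S'}$. It remains to show that $h(u)\neq h(v)$ for distinct $u,v$ in the support of $S$. If one of them, say $u$, is the value of a constant $c$, then $\theta$ contains $u=c$ and $v\neq c$. Otherwise $\theta$ contains $\D(u)$ and $\D(v)$, because $S$ is guarded, and $h$ maps these two atoms to distinct facts.
\end{proof}

\subsection{Encoding Profiles in \slr}

For $\theta,\eta\in\F$, write $\theta\equiv\eta$ if
\[
C\cup P(\theta)\Vdash\psi\quad\Longleftrightarrow\quad C\cup P(\eta)\Vdash\psi
\]
for every $\Gamma$-structure $C$ containing $B$, the bound variables being named outside $C$. Taking $C$ without facts shows that $H(\theta)$ and $H(\eta)$ then agree on $\psi$.

The equivalence $\equiv$ is a congruence for $*$ and $\exists x_i$, because both operations can be absorbed into $C$. Indeed, $C\cup P(\theta*\eta)=(C\cup P(\eta))\cup P(\theta)$, and symmetrically in $\theta$ and $\eta$. Also $C\cup P(\exists x_i.\theta)$ is isomorphic to $C'\cup P(\theta)$, where $C'$ is obtained from $C$ by giving the element $x_i$ a new name and then adding $x_i$ as an element in no fact.

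By the \emph{profile of $\theta$} we mean $\tau_\psi(P(\theta),s)$ for the empty store $s$. By Lemma~\ref{lem:replace}, formul\ae\ with the same profile are congruent.

We choose a finite set $Q\subseteq\F$ of \emph{states}, starting from $Q=\emptyset$. A \emph{candidate} is a basic formula, or a formula $p*q$ or $\exists x_i.q$ with $p,q\in Q$. As long as some candidate has a profile that no member of $Q$ has, add one such candidate to $Q$. This stops, since there are finitely many profiles. For a candidate $\theta$, let $[\theta]$ be the member of $Q$ with the same profile, so that $[\theta]\equiv\theta$.

The SID $\Delta$ has a predicate $\A_q$ of arity $k+1$ for each $q\in Q$, a nullary predicate $\A$, and the rules
\begin{align*}
\A_{[\alpha]}(\bar x)&\leftarrow\alpha &&\text{for basic }\alpha,\\
\A_{[p*q]}(\bar x)&\leftarrow\A_p(\bar x)*\A_q(\bar x) &&\text{for }p,q\in Q,\\
\A_{[\exists x_i.q]}(\bar x)&\leftarrow\exists x_i\,.\,\A_q(\bar x) &&\text{for }q\in Q\text{ and }0\leq i\leq k,\\
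\A()&\leftarrow\exists\bar x\,.\,\A_q(\bar x) &&\text{for }q\in Q\text{ such that }H(q)\Vdash\psi.
\end{align*}

\begin{proposition}\label{prop:main}
The models of $\A()$ under $\Delta$ are exactly the guarded models of $\phi$ of treewidth at most $k$.
\end{proposition}

\begin{proof}
Assign to each $\theta\in\F$ a state $\st\theta\in Q$ by
\[
\st\alpha=[\alpha],\qquad \st{\theta*\eta}=[\st\theta*\st\eta],\qquad \st{\exists x_i.\theta}=[\exists x_i.\st\theta].
\]
The first three kinds of rules restate this definition. So the unfoldings of $\A_q(\bar x)$ are, up to the names of bound variables, the formul\ae\ $\theta\in\F$ with $\st\theta=q$. Since $\equiv$ is a congruence, $\theta\equiv\st\theta$ by induction on $\theta$. Therefore
\[
\text{the unfoldings of $\A()$ are the sentences $\exists\bar x\,.\,\theta$ with $\theta\in\F$ and $H(\theta)\Vdash\psi$.}
\]

By Lemma~\ref{lem:unfold}, a model of $\A()$ satisfies one of these sentences. As $H(\theta)\Vdash\psi$, we have $H(\theta)=S^+$ for a guarded model $S$ of $\phi$, whose treewidth is at most $k$ by Lemma~\ref{lem:tw}. The given model is a copy of $S$ by Lemma~\ref{lem:guard}, so it has the same properties (Lemma~\ref{lem:copy}).

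Conversely, let $S$ be a guarded model of $\phi$ of treewidth at most $k$. By Lemma~\ref{lem:tw}, $S^+$ is a copy of $H(\theta)$ for a repetition-free $\theta\in\F$. Then $H(\theta)\Vdash\psi$, so $\exists\bar x\,.\,\theta$ is an unfolding of $\A()$. It holds in $S$ by Lemma~\ref{lem:guard}.
\end{proof}

Every step in the construction of $\Delta$ is plainly computable, apart from the test $H(q)\Vdash\psi$. Here the infinite universe cannot simply be cut down to a finite one, as is done in~\cite[\S6.2]{IZ23}: under the weak semantics, $\exists X\forall x\,.\,X(x)$ holds in every finite universe and in no infinite one. The replacement lemma lets us bound the witnesses instead.

\begin{lemma}\label{lem:decide}
Given the facts of a $\Gamma$-structure $S$ and a store $s$, one can decide whether a set formula holds.
\end{lemma}

\begin{proof}
We proceed by recursion on the formula. Only the case $\exists X.\chi$ needs an argument. Call an element \emph{idle} if it occurs in no fact and in no value of $s$.

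Use the empty boundary, and let $P_n$ be a piece with $n$ elements and no facts. Let $t_n$ be its $\chi$-profile under the store that maps $X$ to $P_n$ and the other variables to $\emptyset$. Compute $t_0,t_1,\dots$ until $t_m=t_n$ for some $m<n$.

Suppose that a witness $V$ has at least $n$ idle elements. Take $n$ of them as $P_n$, take $m$ of these as $P_m$, and let $C$ be $S$ without $P_n$. By Lemma~\ref{lem:replace}, the smaller set $V\setminus(P_n\setminus P_m)$ is a witness in $C\cup P_m$, and hence in $S$ by Lemma~\ref{lem:copy}. So it suffices to try sets with fewer than $n$ idle elements. By Lemma~\ref{lem:copy} it does not matter which idle elements these are, which leaves finitely many sets to try.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(1). The extension to \mso\ with modular counting, noted in~\cite{IZ23}, needs one more base case. For an atom $|X|\equiv a \pmod b$, let the profile be the cardinality of $(s(X)\cap P)\setminus B$ modulo $b$. Lemma~\ref{lem:replace} holds for this atom because $s(X)$ is the disjoint union of that set and $s(X)\cap C$. The rest of the section is unchanged.

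\section{The Remaining Cases}\label{sec:remaining}

Table~1 of~\cite{IZ23} lists some further comparisons, which follow as they do there.

\paragraph{$\gsem{\slr}\subseteq\sem{\sol}$ and $\gsem{\sol}\subseteq\sem{\sol}$}
Propositions~\ref{prop:main} and~\ref{prop:eso}, applied to a valid sentence $\phi$, give an \eso\ sentence that defines the guarded structures of treewidth at most $k$. Conjoin it with the given \sol\ sentence, or with the translation of the given \slr\ sentence.

\paragraph{$\gsem{\sol}\not\subseteq\sem{\mso}$ and $\sem{\sol}\not\subseteq\sem{\slr}$}
Both examples of \S\ref{sec:sep} are \sol-definable, the first by Proposition~\ref{prop:eso}.

\medskip
The inclusion $\gsem{\mso}\subseteq\sem{\mso}$ is a known consequence of the theory of graph minors. It is not part of Theorem~\ref{thm:main}, and we neither use nor reprove it. We also leave open, as~\cite{IZ23} does, whether $\gsem{\slr}$ and $\gsem{\sol}$ are contained in $\sem{\slr}$.

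\section{Conclusions}

The inclusion of \mso\ in \slr\ on guarded structures of bounded treewidth follows from three elementary facts. Such structures are described by formul\ae\ with boundedly many variables. A finite amount of information decides whether one of these formul\ae\ can replace another. A guarded formula has at most one model, up to copies. The other comparisons between \slr, \mso\ and \sol\ in Theorem~\ref{thm:main} follow from the notion of derivation and a counting argument.

\appendix

\section{Technical Material from Section~\ref{sec:logics}}\label{app:logics}

\begin{proof}[Proof of Lemma~\ref{lem:unfold}]
Satisfaction is the least relation closed under its clauses, so each instance of it has a finite justification. The rules used in that justification determine an unfolding that holds. Conversely, if a formula holds after a predicate atom is replaced by an instance of a rule body, then it held before. So a formula holds iff one of its unfoldings does.

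For predicate-free formul\ae\ the claim follows by structural induction. For atoms it is the definition. A quantifier extends the valuation by one variable. A match of $\theta*\eta$ amounts to matches of $\theta$ and $\eta$ that agree on the free variables and cover complementary sets of facts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
By induction on the formula. The bijection preserves atoms. A witness for a quantifier involves finitely many elements, and the bijection extends to them because the other universe is infinite.
\end{proof}

\section{Technical Material from Section~\ref{sec:sep}}\label{app:sep}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
If such a sentence exists, it keeps its property when its constants are replaced by existentially quantified variables. So we may assume that it is a set formula, with its bound variables renamed apart.

Given an $n$-set and a store, let the \emph{colour} of an element record whether it is in $\D$ and which sets of the store contain it. Exactly one colour class is infinite. We claim that an $n$-set and an $n'$-set, with stores, satisfy the same set formul\ae\ of quantifier depth at most $r$, provided that each colour occurs equally often in the two or at least $2^r$ times in both.

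The proof is by induction on the formula. An atom only asks whether certain colours occur, and the Boolean cases are immediate. A witness for $\exists X$ splits each colour class in two. We split the corresponding class of the other structure as follows.
\begin{itemize}
\item If the two classes have the same finite size, or are infinite, put the same number of elements in $X$.
\item Otherwise both have at least $2^r$ elements. Reproduce the size of the smaller part, capped at $2^{r-1}$. The other part then has at least $2^{r-1}$ elements in both structures.
\end{itemize}
The hypothesis now holds with $r-1$ in place of $r$, which proves the claim. So a sentence of depth $r$ cannot distinguish a $2^r$-set from a $(2^r+1)$-set.
\end{proof}

\end{document}
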